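\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
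\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\def\p#1{{\bP^{#1}}}

\title[Moduli of instanton bundles]{Smoothness and irreducibility of instanton moduli\\ on two Fano threefolds of index $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space of stable instanton bundles with charge $\alpha\xi^2+\beta\xi f$ on $\p1\times\p2$ and on the blow up of $\p3$ along a line. It is smooth for every $\beta$ if and only if $\alpha\le4$, and in that range it is also irreducible and unirational. The two components constructed by Casnati and Genc on the blow up always coincide, but further components of earnest bundles appear for suitable large charges. This answers two questions of those authors.
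\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. A {\sl Fano threefold} is a smooth projective variety $X$ of dimension $3$ with $\omega_X^{-1}$ ample. It has {\sl index $1$} if $\omega_X$ is primitive in $\Pic(X)$. In this case we write $\omega_X\cong\cO_X(-h)$, and slopes are taken with respect to $h$.

Instanton bundles on $\p3$ go back to \cite{ADHM}. They were defined on Fano threefolds of Picard number $1$ in \cite{Fa,Kuz}, and on arbitrary Fano threefolds in \cite{CCGM}. In index $1$ the definition reads as follows.

\begin{definition}
An {\sl instanton bundle} on $X$ is a $\mu$--semistable bundle $\cE$ of rank $2$ with $c_1(\cE)=-h$ which is {\sl acyclic}, i.e. $h^i(\cE)=0$ for all $i$. Its {\sl charge} is $c_2(\cE)$. It is {\sl earnest} if $h^1(\cE(-D))=0$ for every smooth integral divisor $D\subseteq X$.
\end{definition}

For $e=0,1$ let $\cP_e:=\cO_{\p1}^{\oplus2}\oplus\cO_{\p1}(e)$ and let $\pi\colon F_e:=\bP(\cP_e)\to\p1$ be the projection. Thus $F_0=\p1\times\p2$, while $F_1$ is the blow up of $\p3$ along a line. If $\xi$ is the tautological class and $f$ is the class of a fibre, then $h=3\xi+(2-e)f$. We write $\cI_{F_e}(\alpha,\beta)$ for the moduli scheme of $\mu$--stable instanton bundles with charge $\alpha\xi^2+\beta\xi f$.

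Casnati and Genc \cite{CG} determine when $\cI_{F_e}(\alpha,\beta)$ is non--empty. They prove that it then has a generically smooth component of dimension
\begin{equation}\label{Expected}
(4+4e)\alpha+6\beta-30.
\end{equation}
On $F_1$ they give two constructions, leading to components $\cI^0_{F_1}(\alpha,\beta)$ and, for $\beta\ge1$, $\cI^1_{F_1}(\alpha,\beta)$. The second one lies in the closure $\cI^{earnest}_{F_1}(\alpha,\beta)$ of the locus of earnest bundles. They ask whether $\cI_{F_1}(\alpha,\beta)$ is smooth and irreducible \cite[Question 7.1]{CG}, and whether the three loci just mentioned coincide \cite[Question 7.4]{CG}. They settle the first question for $(\alpha,\beta)=(3,1)$, and the second one for $(3,1)$ and $(2,3)$.

Later papers provide monads, existence theorems and generically smooth components for other threefolds or other polarizations: see \cite{ACG,AM,GJ,GM}. For certain bundles with $c_1=0$ on $\p2$--bundles over $\p1$, a main component is described in \cite{Hal}. As far as we know, the two questions have remained open.

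Our main result gives the exact values of $\alpha$ for which the first question has a positive answer for all $\beta$. It holds on both threefolds.

\begin{theorem}\label{tMain}
Let $e\in\{0,1\}$.
\begin{enumerate}
\item If $\alpha\le4$, then every non--empty $\cI_{F_e}(\alpha,\beta)$ is smooth, irreducible and unirational.
\item If $\alpha\ge5$ and $\beta=(2\alpha-3)u+3-e\alpha$ for an integer $u\ge2$, then $\cI_{F_e}(\alpha,\beta)$ is singular at a point representing an earnest bundle.
\end{enumerate}
In particular, $\cI_{F_e}(\alpha,\beta)$ is smooth for every $\beta$ if and only if $\alpha\le4$.
\end{theorem}

The smallest singular spaces obtained in this way are $\cI_{F_0}(5,17)$ and $\cI_{F_1}(5,12)$. The second question consists of two equalities. The first of them always holds.

\begin{theorem}\label{tEqual}
If $\alpha\ge2$, $\beta\ge1$ and $4\alpha+3\beta\ge15$, then $\cI^0_{F_1}(\alpha,\beta)=\cI^1_{F_1}(\alpha,\beta)$.
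\end{theorem}

The other equality holds for $\alpha\le4$ by Theorem \ref{tMain}, but it fails in general.

\begin{theorem}\label{tLarge}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item If $\alpha,\beta\ge c$, then $\dim\cI_{F_0}(\alpha,\beta)\ge4\alpha+6\beta+\beta\min\{\beta,\sqrt\alpha\}/c$.
\item If $\alpha\ge c$ and $\beta\ge c\sqrt\alpha$, then $\dim\cI^{earnest}_{F_1}(\alpha,\beta)\ge8\alpha+6\beta+\beta\sqrt\alpha/c$.
\end{enumerate}
In particular, these spaces are reducible.
\end{theorem}

Section \ref{sGeneral} collects preliminary facts. The two parts of Theorem \ref{tMain} are proved in Sections \ref{sSmooth} and \ref{sSingular}. Theorems \ref{tEqual} and \ref{tLarge} are proved in Sections \ref{sEqual} and \ref{sLarge}. In Section \ref{sFinal} we state what is left open.

\section{General facts}\label{sGeneral}
We write $F:=F_e$ and $\cP:=\cP_e$. We have $\xi^3=e$, $\xi^2f=1$ and
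$$
\mu(\cO_F(a\xi+bf))=(12+3e)a+9b,
$$
while instanton bundles have slope $-27$. The restriction of $\cE$ to $\pi^{-1}(t)\cong\p2$ is denoted by $\cE_t$. It is convenient to record the charge through the numbers
$$
n:=-\chi(\cE_t)=\alpha-2,\qquad m:=-\chi(\cE(\xi))=e\alpha+\beta-3-e.
$$
Every instanton bundle on $F_0$ is earnest. One on $F_1$ is earnest if and only if $h^1(\cE(-\xi+f))=0$ (see \cite[Theorem 1.6 and Corollary 4.10]{CG}).

We use three irreducible families of smooth rational curves, described in \cite[Section 3]{CG}:
\begin{itemize}
\item the curves $M$, of class $\xi^2$, with normal bundle $\cO_{\p1}(e)^{\oplus2}$;
\item the curves $N$, of class $\xi f$, with normal bundle $\cO_{\p1}\oplus\cO_{\p1}(1)$;
\item for $e=1$, the lines $L$, of class $\xi^2-\xi f$, with normal bundle $\cO_{\p1}\oplus\cO_{\p1}(-1)$.
\end{itemize}
General members of these families are pairwise disjoint. A bundle $\cO_{\p1}(a)\oplus\cO_{\p1}(b)$ is {\sl balanced} if $\vert a-b\vert\le1$.

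Let $\cE$ be a $\mu$--stable instanton bundle, and let $\ad\cE\cong S^2\cE\otimes\omega_F^{-1}$ be its sheaf of traceless endomorphisms. The tangent space to the moduli scheme at $\cE$ is $H^1(\ad\cE)$. The obstructions lie in $H^2(\ad\cE)\cong H^1(S^2\cE)^\vee$. The difference of the dimensions of these two spaces is \eqref{Expected}.

We need the Serre correspondence in the following form (see \cite{Ar}). Let $\cA,\cB$ be line bundles with $\cA\otimes\cB\cong\omega_F$. Put $\cD:=\cB\otimes\cA^{-1}$ and assume $h^2(\cD^{-1})=0$. Let $C\subseteq F$ be a local complete intersection curve with ideal sheaf $I_C$ and with $\omega_C\cong\cB^2\vert_C$. Then there is an exact sequence
\begin{equation}\label{seqExt}
0\longrightarrow H^1(\cD^{-1})\longrightarrow\Ext^1(I_C\otimes\cB,\cA)\longrightarrow H^0(\cO_C)\longrightarrow0.
\end{equation}
In an extension
\begin{equation}\label{seqSerre}
0\longrightarrow\cA\longrightarrow\cE\longrightarrow I_C\otimes\cB\longrightarrow0
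\end{equation}
the sheaf $\cE$ is locally free exactly when the class maps to a unit of $H^0(\cO_C)$. In that case $S^2\cE$ is filtered with quotients $\cA^2$, $I_C\otimes\omega_F$ and $I_C^2\otimes\cB^2$. The line bundles $\cO_F(a\xi+bf)$ with $a\in\{-1,-2\}$ are acyclic. If $\cA$ and $\cB$ are of this form, then $\cE$ is acyclic if and only if $\cB\vert_C$ is.

\begin{lemma}\label{lFibre}
Let $\cE$ be an instanton bundle. Then $R^1\pi_*\cE\cong\cO_{\p1}(-1)^{\oplus n}$, and $h^0(\cE_t)=h^2(\ad\cE_t)=0$ for each $t$. If $\cE_t$ is not stable, then there is an exact sequence
\begin{equation}\label{seqFibre}
0\longrightarrow\cO_{\p2}(-1)\longrightarrow\cE_t\longrightarrow I_Z(-2)\longrightarrow0,
\end{equation}
where $Z$ is finite of length $n$.
\end{lemma}
\begin{proof}
Each $R^i\pi_*\cE$ is acyclic, hence a sum of copies of $\cO_{\p1}(-1)$. In particular base change holds. Semistability gives $h^0(\cE(f))=0$, so $\pi_*\cE=0$ and $h^2(\cE_t)=h^0(\cE_t)=0$. If $\cE_t$ is not stable, a non--zero section of $\cE_t(1)$ therefore gives \eqref{seqFibre}. Finally $h^2(\ad\cE_t)=h^0(S^2\cE_t)$, which vanishes either by stability or by \eqref{seqFibre}.
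\end{proof}

\begin{lemma}\label{lStable}
Let $\cE$ be a bundle of rank $2$ with $c_1(\cE)=-h$ which is balanced on some curve $M$. Then every subsheaf $\cO_F(a\xi+bf)\subseteq\cE$ with $a\le-2$ has slope smaller than $-27$.
\end{lemma}
\begin{proof}
Restricting to a general $M$ we get $ea+b\le-1-e$. The slope is then $(12-6e)a+9(ea+b)\le-33+3e$.
\end{proof}

\section{Instanton bundles with $\alpha\le4$}\label{sSmooth}
In this section $n\le2$. We regard $\cE$ as a family of bundles on $\p2$, and we use the fact that such bundles form very few orbits under $\mathrm{PGL}_3$. The next lemma is a relative form of a classical description (see \cite{Hu}).

\begin{lemma}\label{lMonad}
For $n=2$ and fixed $m$, the instanton bundles with all $\cE_t$ stable are parameterized by an open subset of a vector space. The stable bundles of rank $2$ on $\p2$ with $c_1=-3$ and $c_2=4$ form a single orbit.
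\end{lemma}
\begin{proof}
By stability and Lemma \ref{lFibre}, only $R^1\pi_*$ is non--zero on $\cE(-\xi)$, $\cE$ and $\cE(\xi)$. It is locally free of rank $1$, $2$ and $1$ respectively. The relative Beilinson theorem (see \cite{Orl}) shows that $\cE$ is the cohomology of a monad
$$
\omega_F\otimes\cL^{-1}\longrightarrow\Omega_{F\vert\p1}(-f)^{\oplus2}\longrightarrow\cL,\qquad\cL:=\cO_F(-\xi+(m-1)f).
$$
Since $\Omega_{F\vert\p1}(-f)$ has determinant $\omega_F$, the two maps are given by pairs $(b_1,b_2)$ and $(a_1,a_2)$ of sections of $\cP^\vee(m)$. The monad conditions say that each pair is independent at every point of $\p1$, and that $a_1\wedge b_1+a_2\wedge b_2=0$. By Cartan's lemma $b_i=\sum_jq_{ij}a_j$ for an invertible symmetric matrix $q$. Its entries are regular on $\p1$, hence constant. The parameters are thus $a_1,a_2,q$.

The same description holds on a single plane. There $\mathrm{GL}_2$ is transitive on the matrices $q$, and $\mathrm{GL}_3$ is transitive on independent pairs.
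\end{proof}

For $n=1$ the only stable fibre is $\Omega_{\p2}$. For $n=0$ there is none, because $\chi(\cE_t(1))=1$.

Now consider a bundle as in \eqref{seqFibre}. It is determined by $Z$ and by a generator of $\omega_Z(4)$ up to scalars. Its orbit depends only on whether $Z$ is reduced. This is clear for $n\le1$. If $Z=\{z=xy=0\}$, the diagonal torus is transitive on the generators up to scalars. If $Z=\{z=x^2=0\}$, the same is true of the substitutions $y\mapsto y+cx$, which send $y^4$ to $y^4+4cxy^3$.

The versal deformation of such a bundle is smooth by Lemma \ref{lFibre}. The epimorphism $\ad\cE_t\to I_Z^2(-1)$ has kernel $\cE_t(2)$, so it induces a surjection
\begin{equation}\label{Normal}
H^1(\ad\cE_t)\longrightarrow H^1(I_Z^2(-1))\cong H^0\big((\cO_{\p2}/I_Z^2)(-1)\big).
\end{equation}
The target is an extension of $H^0(\cO_Z(-1))\cong H^1(\cE_t(1))$ by $H^0(\cN_{Z\vert\p2})$. The image of a deformation in the former space is the obstruction to extending the section of $\cE_t(1)$. When it vanishes, the image in the latter space is the induced deformation of $Z$. Hence the unstable locus is smooth of codimension $n$, with normal space $H^0(\cO_Z(-1))$. The orbit with $Z$ non--reduced is a smooth divisor in this locus, whose normal space is the space $T^1_Z$ of abstract first order deformations of $Z$.

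The sheaf $\cT:=R^1\pi_*\ad\cE$ commutes with base change, and $H^2(\ad\cE)\cong H^1(\cT)$. The Atiyah class gives a morphism
$$
\kappa\colon\pi_*T_{F\vert\p1}\cong\ad\cP\longrightarrow\cT.
$$
Its image at $t$ is the tangent space to the orbit of $\cE_t$. Let $\cQ$ be its cokernel.

\begin{proposition}\label{pPositive}
If $n\le2$, then $h^1(\cQ(-1))=0$.
\end{proposition}
\begin{proof}
If the general $\cE_t$ is stable, then its orbit is open and $\cQ$ is a torsion sheaf.

Otherwise $h^0(\cE_t(1))=1$ for all $t$. Sequences \eqref{seqFibre} then glue to a sequence \eqref{seqSerre}, where $\cA=\cO_F(-\xi-jf)$ and $C$ is finite and flat of degree $n$ over $\p1$. Semistability gives $j\ge2$. The sheaf $\theta:=\cB\vert_C$ is acyclic and $\cD(-f)\vert_C\cong\theta(\xi+(j-1)f)$, whence $h^1(\cD(-f)\vert_C)=0$. The relative form of \eqref{Normal} is a surjection from $\cT$ onto an extension of $\pi_*(\cD\vert_C)$ by $\pi_*\cN_{C\vert F}$.

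If $C$ is reduced or empty, the above description of normal spaces shows that $\cQ$ modulo torsion is $\pi_*(\cD\vert_C)$, and we are done.

If not, $C$ is a double structure on a section $C_0$, whose ideal in $C$ is a line bundle $\cJ$ on $C_0$. The spaces $T^1_Z$ are the fibres of the quotient $\cJ^{-2}$ of $\cN_{C\vert F}$. So $\cQ$ modulo torsion is an extension of $\pi_*(\cD\vert_C)$ by $\cJ^{-2}$. The acyclic sheaf $\theta$ has the quotient $\theta\vert_{C_0}$, necessarily of degree at least $-1$, and the subsheaf $\theta\otimes\cJ$, necessarily of degree at most $-1$. Hence $\deg\cJ\le0$, and the statement follows.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tMain} (1).}
The summands of $\ad\cP$ have degree at least $-1$, so the image of $\kappa$ has no $H^1$. Proposition \ref{pPositive} then gives $h^1(\cT)=0$, which proves smoothness.

It also shows that $\cQ$ is globally generated. Therefore all the maps
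$$
H^1(\ad\cE)\longrightarrow H^0(\cT)\longrightarrow H^0(\cQ)\longrightarrow\cQ\otimes\bC(t)
$$
are surjective. The unstable locus is a union of orbits, so restriction to the fibre over $t$ is transversal to it. Thus, for each $t$, the bundles with $\cE_t$ unstable form a locus of codimension $n$ in $\cI_F(\alpha,\beta)$. It remains to dominate a dense subset of $\cI_F(\alpha,\beta)$ by an irreducible unirational variety.

If $n=0$, every $\cE$ is an extension of two line bundles determined by the charge. If $n=2$, the bundles with all fibres stable are dense, and Lemma \ref{lMonad} applies.

Let $n=1$. The bundles with only finitely many unstable fibres are dense, so let $\cE$ be one of them. For each $t$ the sheaf $\cE_t(2)$ has three independent sections and no higher cohomology. Fix $k$ such that the rank $3$ bundle $\pi_*\cE(2\xi+kf)$ is globally generated for every $\cE$ in the moduli space. Let $C$ be the zero scheme of a general section of $\cE(2\xi+kf)$. It meets each stable fibre in a reduced point. By \eqref{seqFibre}, it meets each unstable fibre in the disjoint union of a reduced point and a reduced line. As $C$ is Cohen--Macaulay of pure dimension $1$, it is the disjoint union of a section $C_0$ of $\pi$ and a scheme $C'$ supported on those lines.

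The ideal in $C'$ of such a line $N$ is generated by a local parameter $t$ of $\p1$. The sheaves $t^i\cO_{C'}/t^{i+1}\cO_{C'}$ are successive quotients of $\cO_N$. The last non--zero one is contained in $\cO_{C'}$, hence equals $\cO_N$, and so do the previous ones. Thus $C'$ is a flat family of lines over a finite subscheme of $\p1$. Equivalently, it is a finite subscheme of $\bP(\cP^\vee)$ which embeds in $\p1$. Such subschemes are curvilinear, so those of a given length form an irreducible unirational family.

Acyclicity fixes $C_0\xi$, and then the charge fixes that length. Sections of $\pi$ of given degree form an open subset of a projective space. Finally, the spaces $\Ext^1$ in \eqref{seqExt} have constant dimension, so they form a vector bundle over the family of the curves $C$. This completes the proof.
\qed
\medbreak

\section{Existence of singular points for $\alpha\ge5$}\label{sSingular}
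Fix $u\ge2$. Let $z\in H^0(\cO_F(\xi-ef))$ be the section given by the last summand of $\cP$. Its zero locus is a surface $S\cong\p1\times\p1$, and we put $\cO_S(a,b):=\cO_F(a\xi+bf)\vert_S$. The two sections of $\cO_F(\xi)$ given by the other summands are coordinates on the fibres of $S\to\p1$. By means of them we extend forms from $S$ to $F$. Their common zero locus $M_0$ is one of the curves $M$, and it is disjoint from $S$.

Let $x$ be an affine coordinate on the fibres of $S$, let $t$ be one on the base, and put $\tau:=t^u$. For $\lambda\ne0,1$, let $Y_\lambda\in\vert\cO_S(3,3u)\vert$ be the curve defined by
$$
\Phi:=\tau^2+x+\lambda\tau^3x^2+\tau x^3.
$$
The properties in the next lemma are analogous to those of the spectral curves of hyperbolic monopoles in \cite{At}.

For $a\ge2$ and $b\ge0$, the space $H^1(\cO_S(-a,b))$ has the \v Cech basis $x^{-i}t^j$, with $1\le i<a$ and $0\le j\le b$. Forms act by multiplication, and monomials outside the relevant range are discarded. A class $\nu$ killed by a form $\Psi$ comes from a section on the curve $\Psi=0$. For $x\ne\infty$ this section is the polynomial part $[\nu\Psi]_+$ of the product.

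\begin{lemma}\label{lCurve}
The sheaf $\cO_{Y_\lambda}(-5,5u)$ is trivial. The sheaf $\cO_{Y_\lambda}(-2,4u-1)$ is acyclic, and its square is $\omega_{Y_\lambda}$.
\end{lemma}
\begin{proof}
First consider the curve $\Phi=0$ of bidegree $(3,3)$ in the coordinates $x,\tau$. Put $v:=\tau^2/x$ and $w:=\tau x^2$. In the torus, the curve is an \'etale cover of the smooth curve
\begin{equation}\label{Quotient}
1+v+w+\lambda vw=0.
\end{equation}
It meets the boundary only at the four torus fixed points, and it is smooth there. So it is smooth and connected. The product of $\Phi$ with
$$
\nu':=(\lambda-1)x^{-1}-\lambda\tau^2x^{-2}+\tau x^{-4}-x^{-6}+(\lambda-1)\tau^2x^{-7}
$$
has no terms in $x^{-1},\dots,x^{-4}$. Hence $g:=[\nu'\Phi]_+$ is a non--zero section of the degree zero line bundle $\cO(-5,5)$ on this curve, and it has no zeros. Its pull--back trivializes $\cO_{Y_\lambda}(-5,5u)$. Consequently $\cO_{Y_\lambda}(-4,8u-2)\cong\cO_{Y_\lambda}(1,3u-2)\cong\omega_{Y_\lambda}$.

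The map $\Phi\colon H^1(\cO_S(-5,u-1))\to H^1(\cO_S(-2,4u-1))$ sends four polynomials $p_i(t)$ of degree less than $u$ to $\tau^2p_1+p_2+\lambda\tau^3p_3+\tau p_4$. It is bijective, which proves acyclicity.
\end{proof}

Let $K_\lambda\cong H^0(\cO_{2Y_\lambda}(-4,8u-2))$ be the kernel of
$$
\Phi^2\colon H^1(\cO_S(-10,2u-2))\longrightarrow H^1(\cO_S(-4,8u-2)).
$$

\begin{lemma}\label{lJump}
If $\lambda\ne4$, then the monomial $x^{-6}$ appears in no element of $K_\lambda$. On the other hand,
$$
\nu:=-12x^{-1}+2\tau x^{-4}-x^{-6}+6\tau x^{-9}\in K_4.
$$
The corresponding section $s$ on $2Y_4$ restricts to $(x-2\tau^2)g$ on $Y_4$.
\end{lemma}
\begin{proof}
We have
$$
\Phi^2=\tau^4+2\tau^2x+(1+2\lambda\tau^5)x^2+2(1+\lambda)\tau^3x^3+(2\tau+\lambda^2\tau^6)x^4+2\lambda\tau^4x^5+\tau^2x^6.
$$
Let $a$ and $b$ be the coefficients of $\tau x^{-4}$ and $x^{-6}$ in an element of $K_\lambda$. In its product with $\Phi^2$, the coefficients of $\tau x^{-2}$ and $\tau^6x^{-2}$ are $a+2b$ and $2\lambda a+\lambda^2b$. Hence $\lambda(\lambda-4)b=0$.

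Let $\lambda=4$. The class $\nu$ lies in $H^1(\cO_S(-10,2u-2))$ because $u\le2u-2$, and one checks that $\nu\Phi^2$ has no terms in $x^{-1},x^{-2},x^{-3}$. On $Y_4$, Equation \eqref{Quotient} reads $w(1+4v)=-(1+v)$. Thus
\begin{align*}
g&=-3v-4vw(1+4v)=v(1+4v),\\
[\nu\Phi^2]_+&=\tau^2\big(12v+3+2w(1+4v)^2\big)=\tau^2(1+4v)(1-2v),
\end{align*}
and the ratio is $x-2\tau^2$.
\end{proof}

From now on $Y:=Y_4$, and $\ell\in H^0(\cO_F(\xi+2uf))$ is the form $x-2\tau^2$.

\begin{construction}\label{conSingular}
Let $\alpha\ge5$ and
$$
\cA:=\cO_F(-\xi-(4u+1-e)f),\qquad\cB:=\cO_F(-2\xi+(4u-1)f).
$$
Then $\cD^{-1}=\cO_F(\xi-(8u-e)f)$ has no $H^2$. We define an extension class as a sum of three kinds of terms.

(a) Let $\iota$ be the involution $z\mapsto-z$ of $F$. Linearize $\cA$ and $\cB$ so that $\iota$ acts by $-1$ on $\cA\vert_S$ and by $+1$ on $\cB\vert_S$. Since $\iota$ acts by $-1$ on $\det\cN_{Y\vert F}$, it acts trivially on $\sExt^1(I_Y\otimes\cB,\cA)\cong\cO_Y$. By Lemma \ref{lCurve} and \eqref{seqExt}, there is an invariant class $\epsilon_Y\in\Ext^1(I_Y\otimes\cB,\cA)$ defining a vector bundle $\cE_Y$.

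(b) The surface $\Sigma:=\{\ell=0\}$ is $\bP(\cO_{\p1}(2u)\oplus\cO_{\p1}(e))$, with fibre coordinates $y\in H^0(\cO_\Sigma(\xi-2uf))$ and $z$. For a form $\zeta$ of degree $2u-e$ on $\p1$, the curve $\Gamma:=\{z=\zeta y\}\subseteq\Sigma$ is a section of $\pi$. We have $\Gamma\xi=2u$, so $\cB\vert_\Gamma\cong\cO_{\p1}(-1)$. The fraction $y^3/(z-\zeta y)$ defines a morphism $I_\Gamma\to\cD^{-1}(\Sigma)\vert_\Sigma$. Pulling back
$$
0\longrightarrow\cD^{-1}\overset{\ell}{\longrightarrow}\cD^{-1}(\Sigma)\longrightarrow\cD^{-1}(\Sigma)\vert_\Sigma\longrightarrow0
$$
along it gives a class in $\Ext^1(I_\Gamma\otimes\cB,\cA)$ which is killed by $\ell$. This class generates $\sExt^1$, because $y$ has no zeros on $\Gamma$.

Do this for $\alpha-5$ general forms $\zeta$. The resulting curves meet $S$ in pairwise disjoint sets which avoid $Y$. The automorphisms of $F$ over $\p1$ fixing $S$ pointwise are transitive on each fibre of $F\setminus S$. Translating by general such automorphisms, we get pairwise disjoint curves $\Gamma_1,\dots,\Gamma_{\alpha-5}$, disjoint from $Y\cup M_0$, and classes $\epsilon_i$. For each $i$ there is a form $\ell_i\equiv\ell\pmod z$ which vanishes on $\Gamma_i$ and kills $\epsilon_i$.

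(c) Let $\epsilon'$ be a general element of $H^1(\cD^{-1}(-S))$.

Put $C:=Y\cup\bigcup_i\Gamma_i$. The class $\epsilon:=\epsilon_Y+\sum_i\epsilon_i+z\epsilon'$ defines a vector bundle $\cE$ as in \eqref{seqSerre}.
\end{construction}

\begin{lemma}\label{lInstanton}
The bundle $\cE$ is an earnest $\mu$--stable instanton bundle with $n=\alpha-2$ and $m=(2\alpha-3)u-e$.
\end{lemma}
\begin{proof}
It is acyclic because $\cB\vert_C$ is. Sequence \eqref{seqSerre} gives $n=Cf=\alpha-2$ and $m=4u-e+C\xi=(2\alpha-3)u-e$.

The classes $z\epsilon'$ restrict onto $H^1(\cD^{-1}\vert_{M_0})$. So $\cE\vert_{M_0}$ is a general extension of $\cB\vert_{M_0}$ by the line bundle $\cA\vert_{M_0}$ of smaller degree, hence it is balanced. A subsheaf $\cO_F(a\xi+bf)\subseteq\cE$ with $a\ge-1$ lies in $\cA$, and $\mu(\cA)<-27$. Stability now follows from Lemma \ref{lStable}.

Finally $\cE\vert_S$ is an extension of a subsheaf of $\cO_S(-5,u-1)$ by $\cO_S(2,e-u-1)$. Hence $h^1(\cE(-S))=h^0(\cE\vert_S)=0$, and $\cE$ is earnest.
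\end{proof}

Consider the composition
$$
\varrho\colon S^2\cE\longrightarrow I_C^2\otimes\cB^2\longrightarrow\cB^2\otimes\cO_S(-2Y)\cong\cO_S(-10,2u-2).
$$

\begin{proposition}\label{pObstruction}
There is $\eta\in H^1(S^2\cE)$ with $\varrho(\eta)=\nu$.
\end{proposition}
\begin{proof}
Put $\cG:=S^2\cE/\cA^2$. As $\cA^2$ is acyclic, $H^1(\cG)=H^1(S^2\cE)$. There is an exact sequence
\begin{equation}\label{seqSquare}
0\longrightarrow I_C\otimes\omega_F\longrightarrow\cG\longrightarrow I_C^2\otimes\cB^2\longrightarrow0.
\end{equation}
Since $I_Y=(z,\Phi)$, the $\iota$--invariant part of $\cO_F/I_Y^2$ is the structure sheaf of the divisor $2Y$ of $S$. So the section $s$ of Lemma \ref{lJump} is an invariant element of
$$
H^0(\cB^2\otimes\cO_F/I_Y^2)=H^1_Y(I_Y^2\otimes\cB^2)=H^1_Y(I_C^2\otimes\cB^2).
$$
Its image in $H^1(I_C^2\otimes\cB^2)$ restricts to $\pm\nu$ on $S$. Let $\partial s\in H^2_Y(I_Y\otimes\omega_F)$ be its coboundary for \eqref{seqSquare}. It suffices to show that $\partial s$ maps to zero in $H^2(I_C\otimes\omega_F)$, i.e. that it comes from $H^1(F\setminus Y,I_C\otimes\omega_F)$. Let $\partial_Ys$ be the analogous coboundary for $\cE_Y$.

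We first check that $\partial s=\partial_Ys$. On $U:=F\setminus\bigcup_i\Gamma_i$, the difference $\delta:=\epsilon-\epsilon_Y$ is a class in $H^1(U,\cD^{-1})$. The bundle $\cE\vert_U$ is obtained by regluing $\cE_Y\vert_U$ with the unipotent automorphisms given by a cocycle for $\delta$. This changes the class of \eqref{seqSquare} by $2\delta$. Hence $\partial s-\partial_Ys$ is, up to sign, the image of $2(\delta s)\vert_Y\in H^1(\omega_F\vert_Y)$. By construction $\ell$ kills $\delta\vert_Y$, and $\ell$ divides $s\vert_Y$ by Lemma \ref{lJump}. So the difference is zero.

Next, $\iota$ acts by $-1$ on $H^2(I_Y\otimes\cA\otimes\cB)\cong H^1((\cA\otimes\cB)\vert_Y)$, whereas $\partial_Ys$ is invariant. Therefore $\partial_Ys$ maps to zero in that group, and it comes from a class
$$
\psi\in H^1(F\setminus Y,\omega_F)\cong H^2_Y(\omega_F)=H^0(\cH^2_Y(\omega_F)).
$$
It remains to prove that $\psi$ restricts to zero on each $\Gamma_i$.

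Let $q\colon\cE_Y\to\cB$ be the projection. The map $S^2\cE_Y\to\cE_Y\otimes\cB$ given by $ab\mapsto a\otimes q(b)+b\otimes q(a)$ sends Sequence \eqref{seqSquare} for $\cE_Y$ to Sequence \eqref{seqSerre} for $\cE_Y$, twisted by $\cB$. Thus $\psi$ is the image of $s\vert_Y$ under an $\cO_F$--linear map
$$
\omega_Y\cong\cB^2\vert_Y=\cH^1_Y(I_Y\otimes\cB^2)\longrightarrow\cH^2_Y(\omega_F).
$$
Such a map takes values in the subsheaf annihilated by $I_Y$, which is $\omega_Y$. As $h^0(\cO_Y)=1$, it is a multiple of the natural inclusion. By Lemma \ref{lJump}, on the cover $\{z\ne0\}$, $\{\Phi\ne0\}$ of $F\setminus Y$ the class $\psi$ is therefore represented by a cocycle $\ell p/(z\Phi)$, where $p$ is a form of degree $u-2$ on $\p1$. Replacing $\ell$ with $\ell_i$ changes this cocycle by a coboundary. Since $\ell_i$ vanishes on $\Gamma_i$, we get $\psi\vert_{\Gamma_i}=0$.
\end{proof}

\medbreak
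\noindent{\it Proof of Theorem \ref{tMain} (2).}
By Lemma \ref{lInstanton}, the bundle $\cE$ is earnest, $\mu$--stable and has the required charge. For $\lambda$ near $4$, the curve $Y_\lambda$ is disjoint from the $\Gamma_i$. By Lemma \ref{lCurve} and the relative form of \eqref{seqExt}, the class $\epsilon$ extends to the family of curves $Y_\lambda\cup\bigcup_i\Gamma_i$. We obtain a family $\cE^\lambda$ of $\mu$--stable instanton bundles with $\cE^4=\cE$, together with maps $\varrho_\lambda$.

The composition of $\varrho_\lambda$ with $\Phi^2$ factors through $\cB^2$, and $h^1(F,\cB^2)=0$. Hence $\varrho_\lambda$ maps $H^1(S^2\cE^\lambda)$ into $K_\lambda$.

Suppose that the moduli scheme is smooth at $\cE$. Then $h^1(\ad\cE^\lambda)$ is constant near $\lambda=4$, and so is $h^1(S^2\cE^\lambda)$. By Grauert's theorem, the class $\eta$ of Proposition \ref{pObstruction} extends to a family $\eta_\lambda\in H^1(S^2\cE^\lambda)$. The coefficient of $x^{-6}$ in $\varrho_\lambda(\eta_\lambda)$ is a regular function of $\lambda$. By Lemma \ref{lJump} it is $-1$ at $\lambda=4$ and zero elsewhere, a contradiction.
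\qed
\medbreak

\section{The two components on the blow up of $\p3$}\label{sEqual}
In this section $F=F_1$. The component $\cI^0_F(\alpha,\beta)$ is the one containing the bundles \eqref{seqSerre} with $\cB=\cO_F(-\xi-f)$, where $C$ is a disjoint union of $\alpha-2$ curves $L$ and $\alpha+\beta-4$ curves $N$. For $\cI^1_F(\alpha,\beta)$ one takes $\cB=\cO_F(-\xi)$, and a disjoint union of $\alpha-2$ curves $M$ and $\beta-1$ curves $N$ (see \cite[Constructions 5.1 and 6.1]{CG}). For $(\alpha,\beta)=(3,1)$ both constructions give $\Omega_{F\vert\p1}(-f)$, by \cite[Proposition 7.2]{CG}.

We compare them through elementary transformations along rational curves, a standard technique for instantons (see e.g. \cite{Fa}). Let $\cU$ be the moduli space of $\mu$--stable torsion--free sheaves $\cE$ of rank $2$ with $c_1(\cE)=-h$ and $\Ext^2(\cE,\cE)=0$, which are locally free and balanced along a general $L$, a general $M$ and a general $N$. These conditions are open. The space $\cU$ is smooth, so its irreducible components are disjoint. It contains $\Omega_{F\vert\p1}(-f)$, whose component we call $\cZ_0$.

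\begin{lemma}\label{lElementary}
Let $\cZ$ be a component of $\cU$, and fix one of the three families of curves. Take $\cE\in\cZ$, a general curve $Y$ in the family, and an epimorphism from $\cE$ onto the line bundle $\theta$ of degree $-1$ on $Y$. The kernels $\cE'$ obtained in this way all lie in one component of $\cU$, which we denote by $\cZ+Y$.
\end{lemma}
\begin{proof}
Put $r:=hY\in\{1,3,4\}$. The bundle $\cE\vert_Y$ is balanced of degree $-r$. So epimorphisms onto $\theta$ exist and $\Ext^1(\cE,\theta)=0$. It follows that the kernels form an irreducible family, and that $\Ext^2(\cE,\cE')=0$. Thus $\Ext^2(\cE',\cE')$ embeds in $\Ext^3(\theta,\cE')\cong\Hom(\cE',\theta\otimes\omega_F)^\vee$. The sheaf $\cE'\vert_Y$ is an extension of $\cO_{\p1}(1-r)$ by $\cN_{Y\vert F}^\vee\otimes\theta$. Neither of these has non--zero maps to $\theta\otimes\omega_F\cong\cO_{\p1}(-1-r)$. Hence $\Ext^2(\cE',\cE')=0$. The other conditions defining $\cU$ are inherited from $\cE$.
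\end{proof}

These operations commute, as one sees by transforming along two disjoint curves at once.

\medbreak
\noindent{\it Proof of Theorem \ref{tEqual}.}
By Theorem \ref{tMain} (1) we may assume $\alpha\ge3$. In both constructions $h^1(\cD^{-1})=0$, so an extension class has one coordinate for each component $Y$ of $C$. Setting the coordinate of $Y$ equal to zero gives the kernel of an epimorphism $\cE''\to\cB\vert_Y\cong\cO_{\p1}(-1)$, where $\cE''$ is a bundle associated with $C\setminus Y$. By induction, the general bundles of the two constructions lie respectively in
$$
\cZ_0+(\alpha-3)L+(\alpha+\beta-4)N\qquad\text{and}\qquad\cZ_0+(\alpha-3)M+(\beta-1)N.
$$
The space $\cI_F(4,1)$ is irreducible by Theorem \ref{tMain} (1), whence $\cZ_0+L+N=\cZ_0+M$. Using this equality $\alpha-3$ times, together with commutativity, we see that the two displayed components coincide.
\qed
\medbreak

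\section{Existence of components of large dimension}\label{sLarge}
We begin on $F_0$, with second projection $\sigma\colon F_0\to\p2$. Our bundles are built from a plane curve with a theta characteristic, an idea which goes back to \cite{ES} for $\p3$. The large number of parameters comes from using a non--reduced curve.

Let $d\ge2$. The cokernel of a general symmetric map $\cO_{\p2}(-2)^{\oplus d}\to\cO_{\p2}(-1)^{\oplus d}$ is an acyclic line bundle $\vartheta$ on a smooth curve $\Gamma=\{g=0\}$ of degree $d$, with $\vartheta^2\cong\cO_\Gamma(d-3)$ (see \cite[Section 4]{Be}). The map $\Pic(2\Gamma)\to\Pic(\Gamma)$ is surjective, and its kernel is a vector space. Hence $\vartheta$ extends to a square root of $\cO_{2\Gamma}(d-3)$. Fix a line $R$, and glue this square root with $\cO_R(-1)$ to a line bundle $\Theta$ on $D:=2\Gamma+R$. Put
$$
\cV:=\Theta(1-d)\oplus\Theta^{-1}(d-1).
$$
The sheaf $\cO_D$ is filtered with quotients $\cO_\Gamma$, $\cO_\Gamma(-d)$ and $\cO_R(-2d)$. This filtration gives $\chi(\Theta)=-d^2-2d$, $h^1(\cV(3d-1))=0$ and $h^1(\ad\cV)=O(d^2)$.

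\begin{lemma}\label{lPlane}
Let $n\ge64d^2$. There is a bundle $\cF$ on $\p2$ with $c_1(\cF)=0$, $c_2(\cF)=n-d$ and $\cF\vert_D\cong\cV$, such that $h^0(\cF(d+2))=0$ and $h^2((\ad\cF)(-j))=0$ for $j\le2d+2$. These bundles depend on at least $4n-Kd^2$ moduli, where $K\ge1$ is an absolute constant.
\end{lemma}
\begin{proof}
By Castelnuovo--Mumford regularity $\cV(3d)$ is globally generated. Thus $\cV$ is an extension of $\cO_D(3d)$ by $\cO_D(-3d)$. Let $Z$ be a set of $n-d+9d^2$ general points. No curve of degree $10d$ contains all the points of $Z$ but one. Consider the exact sequence
\begin{multline*}
\Ext^1(I_Z(3d),\cO_{\p2}(-5d-1))\longrightarrow\Ext^1(I_Z(3d),\cO_{\p2}(-3d))\\
\longrightarrow H^1(\cO_D(-6d))\longrightarrow H^0(I_Z(8d-2))^\vee=0.
\end{multline*}
By the Cayley--Bacharach criterion \cite[Theorem 5.1.1]{HL}, the first space contains locally free extensions. So a general lift of the class of $\cV$ defines a vector bundle $\cF$. The vanishings follow from the extension, from the induced filtration of $\ad\cF$ and from Serre duality.

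In particular $\cF$ is stable, and its deformation space has dimension $4(n-d)-3$. Keeping $\cF\vert_D$ fixed imposes at most $h^1(\ad\cV)$ conditions.
\end{proof}

\begin{construction}\label{conLarge}
Let $n\ge64d^2$ and $m\ge8d$. Write $m=2di+j$ with $1\le j\le2d$, and fix distinct $t_1,\dots,t_{i+j}\in\bC$. For non--zero $s_1,\dots,s_i\in H^0(\cO_\Gamma(d))$, let $C$ be the disjoint union of the double curves
$$
(t-t_k)^2=g+(t-t_k)s_k=0,\qquad k\le i,
$$
and of the lines $\{t_k\}\times R$ for $k>i$. The curves $C$ form a family of dimension
\begin{equation}\label{Count}
i\,d(d+3)/2\ge3md/16.
\end{equation}
Each of them lies on the surface $W:=\p1\times D$. Omitting pull--backs, $\Theta\vert_C$ is acyclic and its square is $\omega_C$.

Let $I\subseteq\cO_W$ be the ideal of $C$, let $I^\vee$ be its $\cO_W$--dual, and put $\cM:=\omega_D\otimes\Theta^{-2}$. Duality gives
\begin{equation}\label{seqDual}
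0\longrightarrow\cO_W\longrightarrow I^\vee\longrightarrow\cM^{-1}\vert_C\longrightarrow0.
\end{equation}
The map $H^1(W,\cM)\to H^1(W,I^\vee\otimes\cM)$ is injective, as one sees by restricting to a curve $\{t\}\times D$ disjoint from $C$. Hence $1\in H^0(\cO_C)$ lifts to a section $w$ of $I^\vee\otimes\cM$.

Take $\cF$ as in Lemma \ref{lPlane} and put $\cG:=\cF(-d-2)$. Then $\cG(D)\vert_D\cong\Theta\otimes(\cO_D\oplus\cM)$, so that
$$
\Ext^1_{F_0}(I\otimes\Theta,\sigma^*\cG)\cong H^0\big(W,I^\vee\otimes(\cO_W\oplus\cM)\big).
$$
We define $\cE$ by the extension with class $(1,w)$:
\begin{equation}\label{seqLarge}
0\longrightarrow\sigma^*\cG\longrightarrow\cE(f)\longrightarrow I\otimes\Theta\longrightarrow0.
\end{equation}
\end{construction}

\begin{proposition}\label{pLarge}
The sheaf $\cE$ is a $\mu$--stable instanton bundle on $F_0$ with invariants $n$ and $m$. It satisfies $h^0(\cE_t(3))=0$ for all $t$, and it determines $\cF$ and $C$.
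\end{proposition}
\begin{proof}
The curve $C$ is Cohen--Macaulay, so $I$ has projective dimension $1$ on $F_0$. By \eqref{seqDual}, the sections $1$ and $w$ generate $I^\vee$ locally. This means that $\sigma^*\cG^\vee\to\sExt^1(I\otimes\Theta,\cO_{F_0})$ is surjective. Hence $\cE$ is locally free, and $c_1(\cE)=-3\xi-2f$.

The sheaves $\sigma^*\cG(-f)$ and $\sigma^*\Theta(-f)$ have no direct images under $\sigma$. Therefore $H^{p+1}(\cE(k\xi))\cong H^p(\Theta(k)\vert_C)$ for all $p$ and $k$. Thus $\cE$ is acyclic and $-\chi(\cE(\xi))=2di+j=m$. Moreover $-\chi(\cE_t)=-\chi(\cG)-\chi(\Theta)=c_2(\cF)+d=n$.

For each $t$ we have $\cG\subseteq\cE_t\subseteq\cG(D)=\cF(d-1)$, whence $h^0(\cE_t(3))=0$. The bundle $\cE$ is balanced on the fibres of $\sigma$ outside $W$, so it is $\mu$--stable by Lemma \ref{lStable}.

Since $i,j\ge1$ and $s_1\ne0$, the map $\cO_D\to\sigma_*\cO_C$ is injective, i.e. $\sigma_*I=0$. So $\cG\cong\sigma_*\cE(f)$, and $\cE$ determines both $\cG$ and the module $I$. The restrictions of $\cM$ to $\Gamma$ and $R$ have positive degree, so \eqref{seqDual} gives $h^0(I^\vee)=1$. Thus the module $I$ determines $C$.
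\end{proof}

We now carry these bundles to $F_1$. Choose points $p_1=(t',o')$ and $p_2=(t'',o'')$ of $F_0$, where $t'\ne t''$ lie outside $\pi(C)$ and $o'\ne o''$ lie outside $D$.

\begin{lemma}\label{lPencil}
For each $C$ one can choose $\cF$ so that $\cE$ is balanced on every curve $N$ through $p_1$ or $p_2$.
\end{lemma}
\begin{proof}
Keep $C$ and $w$ fixed, and deform $\cF$ together with a determinant preserving isomorphism $\cF\vert_D\cong\cV$. By Lemma \ref{lPlane}, these deformations have a smooth base with tangent space $H^1((\ad\cF)(-D))$. For $t\in\{t',t''\}$, the inclusions $\cG\subseteq\cE_t\subseteq\cG(D)$ give a morphism $(\ad\cF)(-D)\to\ad\cE_t$. It is bijective outside $D$, and it induces the Kodaira--Spencer map of $\cE_t$.

For a line $N\not\subseteq D$ both maps
$$
H^1((\ad\cF)(-D))\longrightarrow H^1((\ad\cF)(-D)\vert_N)\longrightarrow H^1(\ad\cE_t\vert_N)
$$
are surjective, the first one by Lemma \ref{lPlane}. So $\cE_t\vert_N$ moves in a versal family. As its degree is odd, it is unbalanced in codimension at least $2$. The lines in the statement form two pencils, so a general deformation is balanced on all of them.
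\end{proof}

\begin{proposition}\label{pTransfer}
Each $\cE$ as in Lemma \ref{lPencil} gives an earnest $\mu$--stable instanton bundle $\cE'$ on $F_1$ with $\alpha=n+2$ and $\beta=m+1$. The bundle $\cE'$ determines $\cE$.
\end{proposition}
\begin{proof}
Let $\varphi\colon X\to F_0$ be the blow up of $p_1$ and $p_2$, with exceptional divisor $P$. The kernel of the evaluation of $\cP_0$ at these two points is $\cP_1(-1)$. By the theory of elementary transformations \cite{Ma}, there is a morphism $\rho\colon X\to F_1$ over $\p1$ which is the blow up of two lines, contained in the fibres over $t'$ and $t''$. It contracts the strict transforms of the curves $N$ through $p_1$ and $p_2$, and $\rho^*\xi=\varphi^*(\xi+f)-P$.

The bundle $\widetilde\cE:=(\varphi^*\cE)(P)$ has determinant $\omega_X$. It restricts to $\cO_{\p1}\oplus\cO_{\p1}(-1)$ on each contracted curve, so $R^1\rho_*\widetilde\cE=0$ by the theorem on formal functions. Put $\cE':=\rho_*\widetilde\cE$. Grothendieck duality gives $R\mathcal Hom(\cE',\omega_{F_1})\cong\cE'$. Hence $\cE'$ is locally free, and its determinant is $\omega_{F_1}$.

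Since $R\varphi_*\cO_X(kP)\cong\cO_{F_0}$ for $k=0,1,2$, we get
\begin{gather*}
H^p(\cE')\cong H^p(\cE)=0,\qquad H^1(\cE'(-\xi+f))\cong H^1(\cE(-\xi))=0,\\
-\chi(\cE'(\xi))=-\chi(\cE(\xi+f))=m+n-1.
\end{gather*}
The general fibre is unchanged, so $\alpha=n+2$, and then $\beta=m+1$.

A subsheaf $\cO_{F_1}(a\xi+bf)\subseteq\cE'$ yields a non--zero map $\cO_{F_0}(a\xi+(a+b)f)\to\cE$. Restricting to general fibres of $\pi$ and $\sigma$ we get $a\le-4$ and $a+b\le-1$. The slope $6a+9(a+b)$ of the subsheaf is thus at most $-33$, and $\cE'$ is $\mu$--stable.

Finally, $\cE'$ determines $\cE$ over $\p1\setminus\{t',t''\}$. All the $\cE_t$ are stable. So an isomorphism between two such bundles over this open set extends, after rescaling by a rational function, over each of $t'$ and $t''$. The two bundles then differ by a line bundle from $\p1$, which is trivial because their determinants agree.
\end{proof}

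\medbreak
\noindent{\it Proof of Theorem \ref{tLarge}.}
Put $n:=\alpha-2$. Put $m:=\beta-3$ in case (1), and $m:=\beta-1$ in case (2). Let $\varepsilon:=1/(16K)$ and $d:=\lfloor\varepsilon\min\{m,\sqrt n\}\rfloor$. If $c$ is large, then $d$ is large and Construction \ref{conLarge} applies.

In case (1), Lemma \ref{lPlane}, Inequality \eqref{Count} and Proposition \ref{pLarge} give
$$
\dim\cI_{F_0}(\alpha,\beta)\ge4n-Kd^2+3md/16\ge4n+md/8.
$$
For large $d$ this is at least $4\alpha+6\beta+md/16$, which yields the stated bound.

In case (2), Inequality \eqref{Count}, Lemma \ref{lPencil} and Proposition \ref{pTransfer} give
$$
\dim\cI^{earnest}_{F_1}(\alpha,\beta)\ge3md/16\ge\varepsilon\beta\sqrt\alpha/8.
$$
On the other hand $8\alpha+6\beta\le(8/c+6/\sqrt c)\beta\sqrt\alpha$, and the bound follows for large $c$.

Both spaces also have a component of dimension \eqref{Expected}, so they are reducible.
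\qed
\medbreak

\section{Some remarks and questions}\label{sFinal}
The bound on $\alpha$ in Theorem \ref{tMain} is optimal, but we have not classified all the pairs $(\alpha,\beta)$ with smooth moduli space. For each $\alpha\ge5$ our singular examples cover only an arithmetic progression of values of $\beta$.

\begin{question}
Let $\alpha\ge5$. Is $\cI_{F_e}(\alpha,\beta)$ singular for every sufficiently large $\beta$?
\end{question}

The constant produced by the proof of Theorem \ref{tLarge} is large, and the threshold for irreducibility remains unknown.

\begin{question}
What is the smallest $\alpha$ such that $\cI_{F_e}(\alpha,\beta)$ is reducible for some $\beta$?
\end{question}

\end{document}
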